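\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[Digit dependencies along arbitrary sets of primes]
{Normal numbers with digit dependencies along arbitrary sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a base $b$ and a set $P$ of primes, the Toeplitz set $T_P$ consists of the digit sequences with $t_{pn}=t_n$ for all $p\in P$ and $n\ge1$. Aistleitner, Becher and Carton proved that almost every element of $T_P$ is normal when $P$ is finite. We settle the question for every $P$: almost every element of $T_P$ is normal if $\sum_{q\notin P}1/q$ diverges, where $q$ runs over primes, and no element is normal if the series converges. If the primes outside $P$ have positive lower relative density, we prove that almost every element is absolutely normal. The same conclusion holds for random sets of primes much closer to the threshold of convergence. We also determine the optimal entropy bound, $\log b-1/K$, for random sequences in which $K\log\log n$ consecutive digits are independent at almost every position $n$.
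\end{abstract}

\maketitle

Mathematics Subject Classification: 11K16, 11N25, 60F15
\bigskip

\section{Introduction and statement of results}\label{sec:intro}

Fix an integer $b\ge2$ and let $A=\{0,\dots,b-1\}$. With a sequence $t_1t_2\ldots$ in $A^\omega$ we associate the real number
\[
x=\sum_{n=1}^\infty t_nb^{-n}.
\]
The sequence is normal, and $x$ is normal to base $b$, if for every $\ell$ each word of length $\ell$ occurs in it with asymptotic frequency $b^{-\ell}$. A number that is normal to every integer base is absolutely normal. By Borel's theorem, independent uniformly distributed digits almost surely give an absolutely normal number. We refer to \cite{Bugeaud} for the general theory, including the fact that multiplicatively dependent bases have the same normal numbers.

Aistleitner, Becher and Carton \cite{ABC} asked what remains of Borel's theorem when many digits are copies of earlier ones. Their main example is modelled on the Toeplitz sequences of Jacobs and Keane \cite{JK}. For a set $P$ of primes, which in this paper may be infinite, put
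\[
T_P=\{t_1t_2\ldots\in A^\omega:\ t_{pn}=t_n\text{ for all }p\in P\text{ and }n\ge1\}.
\]
Let $Q$ be the set of primes not in $P$, and let $\cK$ be the set of positive integers all of whose prime factors lie in $Q$. Write $\kappa(n)$ for the largest divisor of $n$ that belongs to $\cK$. The elements of $T_P$ are exactly the sequences
\begin{equation}\label{eq:model}
t_n=a_{\kappa(n)},\qquad n\ge1,
\end{equation}
where the digits $a_k$, $k\in\cK$, are arbitrary. The uniform measure $\mu$ on $T_P$ is the law of \eqref{eq:model} when the $a_k$ are independent and uniformly distributed on $A$.

Theorem 1 of \cite{ABC} states that $\mu$-almost every element of $T_P$ is normal if $P$ is finite. Our main result gives the answer for every set of primes.

\begin{theorem}\label{thm:normal}
Let $b\ge2$ be an integer and let $P$ be any set of primes. If
\begin{equation}\label{eq:div}
\sum_{q\in Q}\frac1q=\infty,
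\end{equation}
then $\mu$-almost every element of $T_P$ is normal. If the series converges, then no element of $T_P$ is normal.
\end{theorem}

Condition \eqref{eq:div} appears in the work of Becher, Marchionna and Tenenbaum \cite{BMT} on one particular element of $T_P$, whose $n$-th digit is the number of prime factors of $\kappa(n)$, counted with multiplicity and reduced modulo $b$. They proved that this element is \emph{simply} normal if and only if \eqref{eq:div} holds. When $b=2$, \eqref{eq:div} holds and $Q$ has relative density zero, a theorem of Klurman, Mangerel and Ter\"av\"ainen \cite{KMT} shows that it is normal. Theorem~\ref{thm:normal} requires neither a rate of divergence nor any regularity of $Q$. In particular, it shows in every base that $T_P$ contains a normal sequence if and only if \eqref{eq:div} holds.

The proof for finite $P$ in \cite{ABC} rests on the independence of more than $\log\log n$ consecutive digits at position $n$. We have no such independence here. Under \eqref{eq:div}, the proportion of the first $N$ positions filled by the single digit $a_1$ can tend to zero arbitrarily slowly. Long ranges of $N$ must therefore be handled simultaneously, while the large prime factors of consecutive integers vary with $N$ in a way that we do not control. We get around this by bounding the correlations of the digits uniformly over all weights that are invariant under multiplication by the small primes of $Q$.

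The device of dilating a correlation by many integers comes from Tao's work on logarithmic averages \cite{Tao}. For recent work on ordinary two-point averages, in which integers with unusually many prime factors play a role, see \cite{OpenAI,Walsh}. We use no result from these papers. Our dilations all have nearly the same size and have a very thin set of multiples, as in a classical theorem of Erd\H{o}s \cite{Erdos}. The randomness of the digits then allows an elementary union bound, for correlations of any order.

We turn to other bases. Adapting the method of Cassels \cite{Cassels} and Schmidt \cite{Schmidt}, Aistleitner, Becher and Carton proved almost sure absolute normality for $P=\{2\}$ \cite[Theorem 2]{ABC}, and remarked that their proof extends in principle to finite $P$. We show that it is enough for the free positions to have moderate gaps.

\begin{theorem}\label{thm:bases}
Let $b\ge2$ be an integer and let $P$ be a set of primes. Suppose that for some $\theta<3/2$,
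\begin{equation}\label{eq:gap}
\big\{n\ge2:\ \cK\cap(n-(\log n)^\theta,n]=\emptyset\big\}\quad\text{has density zero.}
\end{equation}
Then, for $\mu$-almost every element of $T_P$, the number $x$ is normal to every base multiplicatively independent of $b$.
\end{theorem}

If $\sum_{p\in P}1/p=\infty$, then $\cK$ has density zero, so the numbers in question form a set of Hausdorff dimension zero. Normality in other sets of dimension zero is studied in \cite{BLD,zero}. There the digits outside a sparse set of positions vanish, whereas here each free digit is repeated. Our proof conditions on earlier digits, as in Hochman and Shmerkin \cite{HS}, and then uses the leading digits of powers. The exponent $3/2$ comes from Vinogradov's method, as it does in Korobov's work on digits of periodic fractions \cite{Korobov}.

Results of Matom\"aki and Radziwi{\l}{\l} \cite{MR} and of Matom\"aki \cite{Mat} allow us to verify \eqref{eq:gap} for two large classes of sets.

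\begin{theorem}\label{thm:absolute}
Let $b\ge2$ be an integer.
\begin{enumerate}[(I)]
\item If $Q$ has positive lower relative density in the primes, then $x$ is absolutely normal for $\mu$-almost every element of $T_P$.
\item Form $Q$ by including each prime $p$ independently with probability $\delta_p$, where $\delta_p\ge(\log p)^{-1/5}$ for all large $p$. Then almost every $Q$ has the following property. If $\sum_p\delta_p/p=\infty$, then $\mu$-almost every $x$ is absolutely normal. Otherwise $\mu$-almost every $x$ is normal precisely to the bases multiplicatively independent of $b$.
\end{enumerate}
\end{theorem}

For example, $\delta_p=(\log\log p)^{-1}$ and $\delta_p=(\log\log p)^{-2}$, for large $p$, fall on opposite sides of this dichotomy. We expect that \eqref{eq:div} alone implies almost sure absolute normality, but we have not proved this. A set $Q$ with extremely long gaps can satisfy \eqref{eq:div} and violate \eqref{eq:gap}.

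Our last result concerns general dependencies. Let $X_1,X_2,\ldots$ be random variables, each uniformly distributed on $A$. For a constant $K>0$ and an index $n\ge3$, consider the condition
\begin{equation}\label{eq:indep}
X_n,\ X_{n+1},\ \dots,\ X_{n+\lceil K\log\log n\rceil}\quad\text{are mutually independent.}
\end{equation}
Theorem 3 of \cite{ABC} says that $X=X_1X_2\ldots$ is almost surely normal if, for every $K$, condition \eqref{eq:indep} holds for all large $n$, and that no fixed $K$ suffices. We determine what a fixed $K$ does imply. Let $\sigma$ be the shift on $A^\omega$, and let $\cL(X)$ be the set of weak limit points of the measures $N^{-1}\sum_{n=0}^{N-1}\delta_{\sigma^nX}$. Write $h(\nu)$ for the entropy of a shift-invariant probability measure $\nu$, with natural logarithms.

\begin{theorem}\label{thm:entropy}
Let $K>0$. If \eqref{eq:indep} holds for all $n$ outside a set of density zero, then almost surely
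\begin{equation}\label{eq:entropy}
\cL(X)\subseteq\Big\{\nu:\ \nu\text{ is shift-invariant and }h(\nu)\ge\log b-\frac1K\Big\}.
\end{equation}
For every $b$ and $K$ there is an example in which \eqref{eq:indep} holds for all $n\ge3$ and \eqref{eq:entropy} is almost surely an equality.
\end{theorem}

The uniform Bernoulli measure is the only invariant measure of entropy $\log b$, while for each $K$ the right side of \eqref{eq:entropy} contains non-uniform Bernoulli measures. Thus Theorem~\ref{thm:entropy} contains both halves of \cite[Theorem 3]{ABC}. It was remarked in \cite{ABC} that a quantitatively small set of exceptional indices could be allowed. Theorem~\ref{thm:entropy} shows that density zero is enough.

The four theorems are proved in order in the next four sections. We write $e(u)=\exp(2\pi iu)$, and $\|u\|$ denotes the distance from $u$ to the nearest integer.

\section{Proof of Theorem~\ref{thm:normal}}\label{sec:normal}

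We assume \eqref{eq:div} until the last paragraph of this section. The first lemma provides the dilations.

\begin{lemma}\label{lem:multiples}
For every $0<\varepsilon<1$ there are a positive integer $D$ and a non-empty set $\cD\subseteq\cK\cap[D,(1+\varepsilon)D]$ such that the set $\cM$ of positive integers divisible by some element of $\cD$ has density at most $\varepsilon\,\#\cD/D$.
\end{lemma}

\begin{proof}
Fix distinct primes $q_1,q_2\in Q$. Since $\log q_1/\log q_2$ is irrational, the ratio of consecutive integers of the form $q_1^iq_2^j$ tends to $1$. Hence there is $s_0\ge1$ such that every interval $(z,(1+\varepsilon)z]$ with $z\ge s_0/2$ contains at least $4/\varepsilon$ of them. By \eqref{eq:div} there is a finite set $Q_1\subseteq Q$, containing $q_1$ and $q_2$, such that
\[
\rho:=\prod_{q\in Q_1}\Big(1-\frac1q\Big)\le\frac{\varepsilon}{4s_0}.
\]
Let $s(m)$ be the largest divisor of $m$ composed of primes from $Q_1$. Each possible value $s$ is taken on a set of density $\rho/s$, and these densities add up to $1$. So we can choose $s_1$ such that $s_0\le s(m)\le s_1$ on a set of density at least $1-\varepsilon/2$.

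Put $E=\lceil\log_2(2s_1)\rceil$ and
\[
\mathcal B=\Big\{\prod_{q\in Q_1}q^{\alpha_q}:\ 0\le\alpha_q<T\Big\}.
\]
Call an element of $\mathcal B$ \emph{inner} if all its exponents lie in $[E,T-E)$. Choose $T$ so large that the proportion of inner elements is at least $1-\varepsilon/4$. Among the intervals $[(1+\varepsilon)^i,(1+\varepsilon)^{i+1})$ there is then one, say $I$, such that $\cD=\mathcal B\cap I$ is non-empty and has a proportion of at least $1-\varepsilon/4$ of inner elements. Let $D=\min\cD$, and let $\tau(n)$ be the number of divisors of $n$ in $\cD$.

Suppose that $d\in\cD$ is inner and that $s=s(m)$ lies in $[s_0,s_1]$. The real numbers $s'$ with $ds/s'\in I$ form an interval $(z,(1+\varepsilon)z]$ containing $s$. This interval contains at least $4/\varepsilon$ integers $s'=q_1^iq_2^j$, each at most $2s_1$. Since $d$ is inner, each resulting quotient $ds/s'$ lies in $\mathcal B$, hence in $\cD$, and it divides $dm$. Therefore $\tau(dm)\ge4/\varepsilon$.

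The indicator function of $\cM$ is $\sum_{d\in\cD,\,d\mid n}1/\tau(n)$. Consequently the density of $\cM$ equals
\[
\sum_{d\in\cD}\frac1d\lim_{N\to\infty}\frac1N\sum_{m\le N}\frac1{\tau(dm)}
\le\frac{\#\cD}{D}\Big(\frac\varepsilon4+\frac\varepsilon2+\frac\varepsilon4\Big).
\]
The three terms account for the $d$ that are not inner, the $m$ with $s(m)\notin[s_0,s_1]$, and the remaining pairs.
\end{proof}

Fix $\ell\ge1$, a non-empty set $J\subseteq\{0,\dots,\ell-1\}$, and integers $1\le h_j\le b-1$ for $j\in J$. Put
\[
\Phi(n)=\prod_{j\in J}e\big(h_ja_{\kappa(n+j)}/b\big).
\]
There are countably many such choices. By Fourier analysis on $(\mathbb Z/b\mathbb Z)^\ell$, the first part of Theorem~\ref{thm:normal} therefore follows once we show that almost surely
\begin{equation}\label{eq:goal}
\frac1N\sum_{n\le N}\Phi(n)\longrightarrow0.
\end{equation}

Let $S(y)=\sum_{q\in Q,\,q\le y}1/q$. For an integer $y\ge2$ define
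\[
M_y=\prod_{q\in Q,\ q\le y}q^y\le4^{y^2},\qquad
\Phi_y(n)=\prod_{j\in J}e\big(h_ja_{\gcd(n+j,M_y)}/b\big).
\]
The function $\Phi_y$ has period $M_y$. Let $\mathcal G_y$ be the set of all functions $g:\mathbb N\to\{0,1\}$ such that $g(qn)=g(n)$ for all $n$ and all $q\in Q$ with $q\le y$. Put
\[
Z_y=\sup_{N\ge M_y^2}\ \sup_{g\in\mathcal G_y}\ \Big|\frac1N\sum_{m\le N}\Phi_y(m)\prod_{j\in J}g(m+j)\Big|.
\]
This is a function of the finitely many digits $a_k$ with $k\mid M_y$. The next lemma is the main step. Note that both suprema are taken before the expectation.

\begin{lemma}\label{lem:mean}
We have $\EE Z_y\to0$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1$ and take $D$, $\cD$ and $\cM$ from Lemma~\ref{lem:multiples}. Let $y$ be so large that every $d\in\cD$ divides $M=M_y$ and that $M^2\ge1/\varepsilon$. The implied constants in this proof are absolute.

For $d\in\cD$ put $m_d(n)=\lceil n/d\rceil$. As $n$ runs from $1$ to $DN$, each value $m\le DN/d$ is taken $d$ times, and fewer than $d$ values of $n$ are left over. Hence, for $N\ge M^2$ and any function $f$ with $|f|\le1$,
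\begin{equation}\label{eq:dilate}
\frac1N\sum_{m\le N}f(m)=\frac1{DN}\sum_{n\le DN}\frac1{\#\cD}\sum_{d\in\cD}f(m_d(n))+O(\varepsilon).
\end{equation}
For $d\in\cD$ and $j\in J$, the integer $v_{d,j}(n)=d\,(m_d(n)+j)$ belongs to
\[
V(n)=\cM\cap[n,n+2\ell D),
\]
and $g(m_d(n)+j)=g(v_{d,j}(n))$ for every $g\in\mathcal G_y$. Define
\begin{equation}\label{eq:W}
W(n)=\max_{\gamma:V(n)\to\{0,1\}}\Big|\frac1{\#\cD}\sum_{d\in\cD}\Phi_y(m_d(n))\prod_{j\in J}\gamma(v_{d,j}(n))\Big|.
\end{equation}
Replacing $n$ by $n+M^2$ translates $V(n)$ and all the $v_{d,j}(n)$ by $M^2$, and it changes each $m_d(n)$ by a multiple of $M$. So $W$ has period $M^2$. Since $W\ge0$ and $DN\ge M^2$, formula \eqref{eq:dilate} gives
\begin{equation}\label{eq:ZW}
Z_y\le\frac2{M^2}\sum_{n\le M^2}W(n)+O(\varepsilon).
\end{equation}
The right side no longer involves $N$ or $g$.

Call $n$ \emph{regular} if each of the integers $m_d(n)+j$, with $d\in\cD$ and $j\in J$, has a prime factor in $Q\cap(2\ell D,y]$ and is not divisible by $q^y$ for any $q\in Q$ with $q\le y$. As $n$ runs from $1$ to $M^2$, each $m_d(n)$ is exactly equidistributed modulo $M$. So the proportion of these $n$ that are not regular is at most
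\[
\ell\,\#\cD\Big(\prod_{q\in Q,\ 2\ell D<q\le y}\Big(1-\frac1q\Big)+\sum_{q\in Q}q^{-y}\Big).
\]
By \eqref{eq:div}, this tends to zero as $y\to\infty$ with $\varepsilon$ fixed.

Let $n$ be regular. We claim that the indices
\[
k_{d,j}=\gcd(m_d(n)+j,M),\qquad d\in\cD,\ j\in J,
\]
are pairwise distinct. Suppose that $k_{d,j}=k_{d',j'}$. Then a prime larger than $2\ell D$ divides both $v_{d,j}(n)$ and $v_{d',j'}(n)$. These two integers lie in $V(n)$, so they are equal. By regularity, their largest divisors composed of primes in $Q\cap[1,y]$ are $dk_{d,j}$ and $d'k_{d',j'}$. It follows that $d=d'$, and then that $j=j'$.

Thus, for regular $n$, the variables $\Phi_y(m_d(n))$, $d\in\cD$, are independent, with mean zero and modulus one. Apply Hoeffding's inequality to the real and imaginary parts of the sum in \eqref{eq:W}, and add up over the choices of $\gamma$. We obtain
\[
\PP(W(n)\ge u)\le4\cdot2^{\#V(n)}\exp(-u^2\,\#\cD/4),\qquad u>0.
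\]
Since $\#V(n)\ge1$, this yields $\EE W(n)\ll(\#V(n)/\#\cD)^{1/2}$. By Lemma~\ref{lem:multiples}, the average of $\#V(n)$ over $n\le M^2$ is at most $2\ell\varepsilon\,\#\cD$. Now \eqref{eq:ZW}, the Cauchy--Schwarz inequality and the bound $W(n)\le1$ for the remaining $n$ give
\[
\limsup_{y\to\infty}\EE Z_y\ll\sqrt{\ell\varepsilon}.
\]
As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

We shall use McDiarmid's inequality \cite{McD} twice. It states that if $F$ is a real function of finitely many independent random variables, and changing the $k$-th variable changes $F$ by at most $c_k$, then
\begin{equation}\label{eq:mcd}
\PP(|F-\EE F|\ge u)\le2\exp\Big(-2u^2\Big/\sum_kc_k^2\Big).
\end{equation}

\begin{lemma}\label{lem:as}
For $s\ge1$ let $y_s$ be the least integer $y\ge2$ with $S(y)\ge\sqrt s$. Then $Z_{y_s}\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $M=M_y$, $k\mid M$ and $N\ge M^2$. For each $j$, at most $2N\varphi(M/k)/M$ integers $m\le N$ satisfy $\gcd(m+j,M)=k$, where $\varphi$ is Euler's function. So changing $a_k$ changes $Z_y$ by at most $c_k=4\ell\varphi(M/k)/M$. We have $\sum_{k\mid M}\varphi(M/k)=M$ and $\varphi(M/k)\le\varphi(M)\le M\exp(-S(y))$. Hence
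\[
\sum_{k\mid M}c_k^2\le16\ell^2\exp(-S(y)).
\]
By \eqref{eq:mcd}, the series $\sum_s\PP(|Z_{y_s}-\EE Z_{y_s}|\ge u)$ converges for every $u>0$. The Borel--Cantelli lemma and Lemma~\ref{lem:mean} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $N$ be large and put $z=(\log N)^{1/3}$. Let $g(n)=0$ if $n$ has a prime factor in $Q\cap(z,\infty)$, and let $g(n)=1$ otherwise. Write $G(n)=\prod_{j\in J}g(n+j)$ and split the average in \eqref{eq:goal} as $A_N+B_N$, where
\[
A_N=\frac1N\sum_{n\le N}\Phi(n)G(n),\qquad B_N=\frac1N\sum_{n\le N}\Phi(n)(1-G(n)).
\]

Let $s=s(N)$ be the largest index with $y_s\le z$, and put $y=y_s$. Then $s\to\infty$ as $N\to\infty$, and $S(z)-S(y)\le\sqrt{s+1}-\sqrt s$. If $G(n)=1$, then $\Phi(n)=\Phi_y(n)$ unless some $n+j$ with $j\in J$ is divisible by a prime in $Q\cap(y,z]$, or by $q^{y+1}$ for some $q\in Q$. The number of such $n\le N$ is at most
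\[
\ell(N+\ell)\Big(S(z)-S(y)+\sum_{q\in Q}q^{-y-1}\Big)=o(N).
\]
Moreover $g\in\mathcal G_y$, and $M_y^2\le16^{z^2}\le N$ for large $N$. Therefore $|A_N|\le Z_{y_s}+o(1)$, and Lemma~\ref{lem:as} shows that $A_N\to0$ almost surely.

To treat $B_N$, condition on all the digits $a_k$ with $g(k)=1$. We may assume that $z>\ell$. If $G(n)=0$, then some prime in $Q\cap(z,\infty)$ divides exactly one of the integers $n+j$, $j\in J$. The corresponding digit $a_{\kappa(n+j)}$ has not been fixed and occurs only once in $\Phi(n)$. Hence $B_N$ has conditional mean zero.

For $k\in\cK$ with $g(k)=0$, let $w_k=N^{-1}\#\{n\le N+\ell:\kappa(n)=k\}$. Since $k>z$, we have $w_k\le2/z$, and also $\sum_kw_k\le2$. Changing $a_k$ changes $B_N$ by at most $2\ell w_k$, and $\sum_k(2\ell w_k)^2\le16\ell^2/z$. Applying \eqref{eq:mcd} to the real and imaginary parts, and then removing the conditioning, we get
\[
\PP(|B_N|\ge u)\le4\exp\Big(-\frac{u^2(\log N)^{1/3}}{16\ell^2}\Big).
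\]
This is summable along $N_i=\lceil\exp\sqrt i\,\rceil$. So \eqref{eq:goal} holds almost surely along this sequence. Since $N_{i+1}/N_i\to1$ and $|\Phi|=1$, it holds along all $N$. This proves the first part of the theorem.

Finally, suppose that $\sum_{q\in Q}1/q<\infty$. Choose $y$ so large that
\[
\sum_{q\in Q,\ q>y}\frac1q+\sum_{q\in Q}q^{-y-1}<\frac18.
\]
Then $\kappa(n)=\gcd(n,M_y)$ outside a set of upper density less than $1/8$. Every element of $T_P$ therefore satisfies $t_n=t_{n+M_y}$ on a set of lower density at least $3/4$. In a normal sequence this equality holds with density $1/b\le1/2$, so no element of $T_P$ is normal.
\end{proof}

\section{Proof of Theorem~\ref{thm:bases}}\label{sec:bases}

Fix an integer $r\ge2$ multiplicatively independent of $b$. Implied constants in this section may depend on $b$ and $r$. Put
\[
\alpha=\frac{\log r}{\log b},\qquad\beta=\frac1\alpha,\qquad\xi_k=r^{\lceil\beta k\rceil}b^{-k}=r^{\{-\beta k\}}\in[1,r).
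\]
We need three classical estimates.

\begin{enumerate}[(a)]
\item By Baker's theorem \cite[Theorem 3.1]{Baker}, there is $C\ge1$ such that $\|d\beta\|\ge d^{-C}$ for all integers $d\ge2$.
\item Let $f$ be real and smooth on $[U,2U]$, where $U\ge2$, and let $I$ be a subinterval. If $j\ge2$ and $0<\Lambda\le|f^{(j)}|\le B\Lambda$ on $[U,2U]$, then van der Corput's estimate \cite[Theorems 5.9 and 5.13]{Titchmarsh} gives
\[
\sum_{u\in I}e(f(u))\ll_{B,j}U\Lambda^{1/(2^j-2)}+U^{1-2^{2-j}}\Lambda^{-1/(2^j-2)}.
\]
\item Let $f$, $U$ and $I$ be as in (b), and let $F\ge U^4$. If $B^{-j^3}F\le u^j|f^{(j)}(u)|/j!\le B^{j^3}F$ on $[U,2U]$ for all $j\ge1$, then Vinogradov's estimate (\cite[Theorem 8.25]{IK}, see also \cite[Lemma 4.1]{MRSTT}) gives
\[
\sum_{u\in I}e(f(u))\ll_BU\exp\big(-2^{-18}(\log U)^3/(\log F)^2\big).
\]
\end{enumerate}

\begin{lemma}\label{lem:expsum}
There is $c>0$, depending only on $b$ and $r$, such that for $X\ge2$ and $\lambda\ge1$,
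\[
\frac1X\Big|\sum_{k\le X}e(\lambda\xi_k)\Big|\ll\lambda^{-1/2}+X^{-c}+\exp\Big(-c\,\frac{(\log X)^3}{(\log2\lambda)^2}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is large. By Dirichlet's theorem there is a positive integer $d\le X^{1/(4C)}$ with $\eta:=\|d\beta\|\le X^{-1/(4C)}$. Since $\beta$ is irrational we have $d\ge2$, and (a) gives $\eta\ge X^{-1/4}$. Put $U=\lceil1/\eta\rceil$, so that $X^{1/(4C)}\le U\le2X^{1/4}$.

Along a residue class modulo $d$, the number $\{-\beta k\}$ moves by a constant step $\pm\eta$ modulo $1$. Cut each class whenever this number wraps around. This divides the integers $k\le X$ into at most $\eta X+2d\ll X/U$ runs. Within a run, the values $\{-\beta k\}$ in increasing order are $v,v+\eta,v+2\eta,\ldots$, where $0\le v<1$ and there are at most $U$ terms. So the sum over a run has the form $\sum_{u\in I}e(f(u))$, with $I\subseteq[U,2U]$ and
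\[
f(u)=\lambda r^{v+\eta(u-U)}.
\]
On $[U,2U]$ we have $\lambda\le f(u)\le r^3\lambda$, $1\le\eta u\le4$, and $f^{(j)}=(\eta\log r)^jf$.

If $\lambda\le U^{3/2}$, then (b) with $j=2$ bounds the sum over a run by $O(U^{3/4}+U\lambda^{-1/2})$. If $U^{3/2}<\lambda<U^4$, then (b) with $j=5$ bounds it by
\[
O\big(U^{1-1/30}+U^{7/8+7/60}\big)=O\big(U^{119/120}\big).
\]
If $\lambda\ge U^4$, then (c) applies with $F=\lambda$ and with $B$ depending only on $r$. Adding up the runs proves the lemma.
\end{proof}

Fix an integer $h\ge1$ and put
\[
\Delta_j=\sum_{\substack{k\in\cK\\ \alpha j-\sqrt j<k\le\alpha j}}\|hr^jb^{-k}\|^2.
\]

\begin{lemma}\label{lem:Delta}
Assume \eqref{eq:gap}. Then for every $R>0$ the set $\{j:\Delta_j\le R\}$ has density zero.
\end{lemma}

\begin{proof}
We may assume that $\theta>0$. Fix $\theta<\theta'<3/2$, let $X\to\infty$, and put
\[
L=\lceil(\log X)^\theta\rceil,\qquad H=\lfloor(\log X)^{\theta'}\rfloor.
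\]
Call the intervals $(2Li,2L(i+1)]$ contained in $(0,X]$ \emph{cells}. If a cell misses $\cK$, then all $L$ integers in its upper half belong to the set in \eqref{eq:gap}. Hence only $o(X/L)$ cells miss $\cK$. Choose one element of $\cK$ from each of the other cells, and call the resulting set $\cK'$. Then $\#\cK'\le X/L$.

For $j\le\beta X$ let $I_j=(\alpha(j-H),\alpha j]$. An integer $k$ lies in $I_j$ if and only if $i=j-\lceil\beta k\rceil$ satisfies $0\le i<H$, and in that case
\begin{equation}\label{eq:column}
hr^jb^{-k}=hr^i\xi_k.
\end{equation}
Discard the $o(X)$ values of $j$ with $j<H$ or $\sqrt j<\alpha H$. For large $X$, each remaining $I_j$ contains at least $\alpha H/(3L)$ cells, and each cell lies in at most $H$ of the $I_j$. By Markov's inequality, after discarding a further $o(X)$ values of $j$ we have
\begin{equation}\label{eq:many}
\#(\cK'\cap I_j)\ge\frac{\alpha H}{4L}.
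\end{equation}

For a fixed integer $u\ge1$ let $S_u(k)=\sum_{0\le i<H}e(uhr^i\xi_k)$. Expand the square and apply Lemma~\ref{lem:expsum} with $\lambda=uh(r^i-r^{i'})$, where $i>i'$. Here $\lambda\ge r^{i-1}$ and $\log2\lambda\ll_{u,h}H$. For some $c'>0$ we get
\[
\frac1X\sum_{k\le X}|S_u(k)|^2\ll H+\sum_{i\ge1}ir^{-i/2}+H^2\Big(X^{-c}+\exp\big(-c'(\log X)^{3-2\theta'}\big)\Big),
\]
and the right side is $O(H)$ for large $X$. Since $L=o(H)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Su}
\sum_{k\in\cK'}|S_u(k)|\ll(X/L)^{1/2}(XH)^{1/2}=o(XH/L).
\end{equation}

Fix an integer $m\ge2$. Call a pair $(j,k)$ with $k\in\cK'\cap I_j$ \emph{poor} if $\|hr^jb^{-k}\|\le1/(2m)$. The function
\[
\Big|\frac1m\sum_{u=0}^{m-1}e(uv)\Big|^2=\frac1m\sum_{|u|<m}\Big(1-\frac{|u|}m\Big)e(uv)
\]
is at least $4/\pi^2$ when $\|v\|\le1/(2m)$. By \eqref{eq:column} and \eqref{eq:Su}, the number of poor pairs is therefore $O(XH/(mL))$ once $X$ is large in terms of $m$ and $h$, with an implied constant independent of $m$. So only $O(X/m)$ values of $j$ belong to more than $\alpha H/(8L)$ poor pairs. For all other $j$ that were not discarded, \eqref{eq:many} gives
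\[
\Delta_j\ge\frac{\alpha H}{32m^2L},
\]
which exceeds $R$ for large $X$. The set in the lemma thus has upper density $O(1/m)$, and $m$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bases}]
There are countably many pairs $r,h$. By Weyl's criterion it is enough to prove that $N^{-1}\sum_{j\le N}e(hr^jx)\to0$ almost surely. Put
\[
u_j=\alpha j-\sqrt j,\qquad w_j=\alpha j+\sqrt j,\qquad x_j=\sum_{n\le w_j}t_nb^{-n},\qquad Y_j=e(hr^jx_j).
\]
Since $r^j|x-x_j|\le b^{1-\sqrt j}$, we may replace $e(hr^jx)$ by $Y_j$. Let $\cF_u$ be the $\sigma$-algebra generated by the $a_k$ with $k\le u$, and let $Y_j'=\EE(Y_j\mid\cF_{u_j})$.

For large $j$ we have $w_j\le2u_j$. If $n\le w_j$ and $\kappa(n)>u_j$, then $n/\kappa(n)<2$, so $n=\kappa(n)$. Hence $x_j$ is the sum of an $\cF_{u_j}$-measurable variable and of $\sum_{k\in\cK\cap(u_j,w_j]}a_kb^{-k}$. For real $v$,
\[
\Big|\frac1b\sum_{a=0}^{b-1}e(av)\Big|\le\frac{b-2+2|\cos\pi v|}{b}\le\exp\big(-8\|v\|^2/b\big).
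\]
By independence, $|Y_j'|\le\exp(-8\Delta_j/b)$. Lemma~\ref{lem:Delta} now shows that $N^{-1}\sum_{j\le N}Y_j'\to0$.

The variable $Y_j-Y_j'$ is bounded by $2$, is $\cF_{w_j}$-measurable, and has conditional mean zero given $\cF_{u_j}$. If $i<j\le N$ and $j-i\ge2\beta\sqrt N$, then $w_i\le u_j$, so $Y_i-Y_i'$ and $Y_j-Y_j'$ are orthogonal. Therefore
\[
\EE\Big|\frac1N\sum_{j\le N}(Y_j-Y_j')\Big|^2\ll N^{-1/2}.
\]
This is summable when $N$ runs through the cubes, so the averages tend to zero almost surely along the cubes. The terms are bounded and the ratio of consecutive cubes tends to $1$, so the same holds along all $N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:absolute}}\label{sec:absolute}

In case (I), condition \eqref{eq:div} holds. In case (II), the three series theorem shows that \eqref{eq:div} holds almost surely if $\sum_p\delta_p/p=\infty$, and fails almost surely otherwise. By Theorems~\ref{thm:normal} and~\ref{thm:bases}, it only remains to verify \eqref{eq:gap}.

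\begin{proof}[Proof of part (I)]
By partial summation there is $\delta>0$ such that
\[
\sum_{q\in Q,\ w<q\le z}\frac1q\ge\delta\sum_{w<p\le z}\frac1p-O\Big(\frac1{\log w}\Big),\qquad2\le w\le z.
\]
Under this hypothesis, \cite[Corollary 1.2(i)]{MR} applies to the multiplicative set $\cK$. It shows that for $2\le h_0\le X$ the interval
\[
\Big(v,\ v+h_0\prod_{p\in P,\ p\le X}(1-1/p)^{-1}\Big]
\]
meets $\cK$ for all but $O(Xh_0^{-1/3})$ integers $v\in[X,2X]$. The product is $O(\log X)$ by Mertens' theorem. Taking $h_0=(\log X)^{1/8}$ gives \eqref{eq:gap} with $\theta=5/4$.
\end{proof}

\begin{proof}[Proof of part (II)]
By \cite[Theorem 1.1]{Mat} there is $c>0$ with the following property. If $2\le h_0\le X^{1/100}$, then for all $v\in(X/2,X]$ outside a set of measure $O(X/h_0)$, the interval $(v-h_0\log X,v]$ contains at least $ch_0$ integers that have at most two prime factors, all larger than $X^{1/8}$.

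Take $h_0=(\log X)^{9/20}$ with $X$ large. The integers found in one interval are pairwise coprime, because the interval is shorter than $X^{1/8}$. They therefore belong to $\cK$ independently, each with probability at least $(\log X)^{-2/5}$. So the expected measure of the set of non-exceptional $v$ whose interval misses $\cK$ is at most
\[
X\exp\big(-c(\log X)^{1/20}\big).
\]
After division by $X$, this is summable along $X=2^i$. Hence, almost surely, the set of all $v\in(X/2,X]$ whose interval misses $\cK$ has measure $o(X)$ along this sequence.

Fix $29/20<\theta<3/2$. If a large integer $n\in(X/2,X]$ belongs to the set in \eqref{eq:gap}, then the interval of every $v\in(n-1,n]$ misses $\cK$. So there are $o(X)$ such $n$, which proves \eqref{eq:gap}.
\end{proof}

\section{Proof of Theorem~\ref{thm:entropy}}\label{sec:entropy}

Write $H(p)$ for the Shannon entropy of a probability vector $p$. For a shift-invariant measure $\nu$, let $\nu_m$ be the distribution of the first $m$ digits, so that $h(\nu)=\lim_mH(\nu_m)/m$.

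\begin{proof}[Proof of the first part of Theorem~\ref{thm:entropy}]
There is nothing to prove if $\log b\le1/K$. Otherwise fix $m\ge1$ and $0<s<\log b-1/K$. For a word $w$ whose length $L$ is a multiple of $m$, let $p_w$ be the empirical distribution of its $L/m$ consecutive disjoint blocks of length $m$. By the method of types \cite[Section 11.1]{CT}, at most $(L+1)^{b^m}\exp(sL)$ words of length $L$ satisfy $H(p_w)\le ms$.

For large $i$, let $L_i$ be the largest multiple of $m$ not exceeding $K\log\log2^{i/2}$. Thus $L_i=K\log i+O(1)$. Put $w(n)=X_n\ldots X_{n+L_i-1}$. If $n>2^{i/2}$ satisfies \eqref{eq:indep}, then $w(n)$ is uniformly distributed, and
\[
\PP\big(H(p_{w(n)})\le ms\big)\ll(\log i)^{b^m}\,i^{-K(\log b-s)}.
\]
The right side is summable in $i$. Let $B_i$ count the $n\in(2^{i/2},2^i]$ that satisfy both \eqref{eq:indep} and $H(p_{w(n)})\le ms$. Then $\sum_i2^{-i}B_i$ has finite expectation, so $B_i=o(2^i)$ almost surely.

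On this event, for $2^{i-1}<N\le2^i$, all but $o(N)$ of the $n\le N$ have $H(p_{w(n)})>ms$. By concavity,
\[
H\Big(\frac1N\sum_{n\le N}p_{w(n)}\Big)\ge ms-o(1).
\]
The vector on the left differs by $O(L_i/N)$ from the empirical distribution of the words $X_n\ldots X_{n+m-1}$, $n\le N$. Hence $H(\nu_m)\ge ms$ for every $\nu\in\cL(X)$. Almost surely this holds for all $m$ and all rational $s$ in our range, which gives \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:entropy}]
As in \cite{ABC}, we repeat short random words, but we do so over longer stretches. For $i\ge2$ put
\[
L_i=\big\lceil K\log\log\big((i+1)!\big)\big\rceil+1\sim K\log i.
\]
Choose the digits $X_1,X_2$ and words $W_i\in A^{L_i}$ independently and uniformly. Fill the positions $i!<n\le(i+1)!$ with an initial segment of $W_iW_iW_i\ldots$. If $n$ lies in this stretch, the window in \eqref{eq:indep} has at most $L_i$ terms. Since $(L_i)$ is non-decreasing, no position of any word $W_j$ is used twice in the window. So \eqref{eq:indep} holds for all $n\ge3$.

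Let $\nu$ be ergodic with $h(\nu)>\log b-1/K$, and choose $s$ strictly between these two numbers. Fix $m\ge1$ and $\varepsilon>0$. By the ergodic theorem and the Shannon--McMillan--Breiman theorem, for large $L$ there are at least $\exp(sL)$ words of length $L$ whose frequencies of overlapping $m$-blocks are within $\varepsilon$ of $\nu_m$. For large $i$, the word $W_i$ is one of them with probability at least
\[
\exp\big(-(\log b-s)L_i\big)\ge1/i.
\]
By the second Borel--Cantelli lemma, this almost surely happens infinitely often. For such $i$, the $m$-block frequencies in the first $(i+1)!$ digits of $X$ are within $\varepsilon+o(1)$ of $\nu_m$. Letting $m\to\infty$ and $\varepsilon\to0$ along a sequence, we find that $\nu\in\cL(X)$ almost surely.

The set $\cL(X)$ is closed, and the space of measures is separable and metrizable. It therefore suffices to show that every invariant $\nu$ with $h(\nu)\ge\log b-1/K$ is a limit of ergodic measures of entropy greater than $\log b-1/K$. Let $\omega$ be the uniform Bernoulli measure and let $0<\eta<1$. The measure $\nu'=(1-\eta)\nu+\eta\omega$ gives positive mass to every word, and $h(\nu')>\log b-1/K$ because entropy is affine. The stationary Markov measure of order $m$ with the same $(m+1)$-block distribution as $\nu'$ is ergodic and has entropy at least $h(\nu')$. These measures converge to $\nu'$ as $m\to\infty$, and $\nu'\to\nu$ as $\eta\to0$. Together with the first part, this gives equality in \eqref{eq:entropy} almost surely.
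\end{proof}

\end{document}
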